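\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title[Hilbert functions of almost complete intersections]
{Two syzygies and the Hilbert functions of almost complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D40, 13D02, 13E10}
\keywords{Almost complete intersections, Hilbert function, syzygies,
Weak Lefschetz sequences}

\newcommand\zz{{\mathbb Z}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Tor{\operatorname{Tor}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{clm}{Claim}
\theoremstyle{definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
An Artinian almost complete intersection of codimension $3$ may fail the
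Weak Lefschetz Property. Ragusa and Zappal\`a proved that its Hilbert
function $H$ is nonetheless a Weak Lefschetz sequence: $H$ is unimodal and
$(\Delta H)^+$ is an $O$-sequence. We give a short proof of their theorem,
valid over any field, by looking at the first degree in which there are two
independent syzygies. The proof also gives a formula for $(\Delta H)^+$ in
terms of the degrees of the four generators and the least degree of a syzygy.
\end{abstract}

\maketitle

\section*{Introduction}

Harima, Migliore, Nagel and Watanabe \cite{HMNW} proved that, in
characteristic zero, Artinian complete intersections of codimension $3$ have
the Weak Lefschetz Property. They also identified the Hilbert functions of
algebras with this property, which are called Weak Lefschetz sequences.
Brenner and Kaid \cite{BK} showed that a fourth generator can destroy the
property. By a theorem of Ragusa and Zappal\`a \cite{RZ}, the failure is
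never visible in the Hilbert function, which is still a Weak Lefschetz
sequence.

The proof in \cite{RZ}, the only earlier one known to us, links the ideal to
a Gorenstein ideal. It uses the Buchsbaum--Eisenbud structure theorem, the
classification of the degrees of regular sequences in Gorenstein ideals of
codimension $3$, and the theorem of \cite{HMNW} on complete intersections.
It ends with a comparison of Hilbert functions in several cases.

Here we prove the theorem directly, with none of these tools and no division
into cases (Theorem \ref{MT}). Let $q$ be the first degree in which the four
generators have two independent syzygies. Below degree $q$ all syzygies are
multiples of a single one, so the Hilbert function can be written down. From
degree $q-1$ on, multiplication by a general linear form is surjective, so
the Hilbert function cannot grow. Only textbook commutative algebra is needed.

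Restricting syzygies to a general line is the method of \cite{HMNW} and
\cite{BK}. The closest earlier argument is the proof of
\cite[Theorem 3.3]{BK}, where destabilizing subsheaves of rank one and two
are used to obtain the Weak Lefschetz Property, in characteristic zero, when
the syzygy bundle is not semistable. Our argument can be read as an algebraic
variant in which the subsheaf is the saturation of the one spanned by two
syzygies, and stability plays no role. Lemma \ref{low} is a familiar
observation on syzygies of least degree; compare \cite{BFRS} for three
generators.

Section 1 fixes the notation and recalls two standard facts. In Section 2 we
deduce the theorem from a claim on surjectivity, which is proved in Section 3.

\section{Notation and preliminaries}

Let $k$ be a field and $R:=k[x_1,x_2,x_3]$, with the standard grading.
Throughout, $I=(f_1,f_2,f_3,f_4)$ is generated by nonzero forms of degrees
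$1\le e_1\le e_2\le e_3\le e_4$, the algebra $A:=R/I$ is Artinian, and $H$ is
its Hilbert function. One calls $A$ an {\em almost complete intersection} of
codimension $3$ when these generators are minimal. We shall not need
minimality.

For a number $c$ put $c^+:=\max\{c,0\}$. For $\varphi:\zz\to\zz$ put
$\varphi^+(i):=\varphi(i)^+$ and
$\Delta\varphi(i):=\varphi(i)-\varphi(i-1)$. An {\em $O$-sequence} is the
Hilbert function of a standard graded algebra.

\begin{dfn}
The function $H$ is {\em unimodal} if there is an integer $u\ge0$ with
$\Delta H(i)>0$ for $0\le i\le u$ and $\Delta H(i)\le0$ for $i>u$. If in
addition $(\Delta H)^+$ is an $O$-sequence, $H$ is a
{\em Weak Lefschetz sequence}.
\end{dfn}

For an almost complete intersection such a $u$ is automatically positive,
since $H(1)\le1$ would make $I$ a complete intersection.

Let $F:=\bigoplus_{j=1}^4R(-e_j)$ and let $f:F\to R$ send
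$(a_1,\ldots,a_4)$ to $\sum a_jf_j$. Its kernel $M$, the module of syzygies,
has rank $3$ and fits in the graded exact sequence
\begin{equation}\label{syz}
0\to M\to F\stackrel{f}{\longrightarrow}R\to A\to0.
\end{equation}
Thus a syzygy $(a_1,\ldots,a_4)$ has degree $i$ when $a_j\in R_{i-e_j}$ for
all $j$. The word {\em independent} will always mean linearly independent
over the polynomial ring.

\begin{ntn}
We set
\begin{align*}
p&:=\min\{i\mid M_i\ne0\},\\
q&:=\min\{i\mid M_i\text{ contains two independent elements}\}.
\end{align*}
Both exist: $M$ has two independent homogeneous elements, and multiplying one
of them by a power of $x_1$ makes their degrees equal. A nonzero syzygy has at
least two nonzero entries, so
\begin{equation}\label{order}
e_1\le e_2\le p\le q.
\end{equation}
\end{ntn}

Extending the field changes neither $H$ nor the numbers $e_j$ and $p$, so we
assume from now on that $k$ is infinite.

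\begin{rem}\label{std}
We shall use the following two standard facts.
\begin{itemize}
\item[1)] {\em Every homomorphism $M\to R(r)$ of degree $0$ extends to a
homomorphism $F\to R(r)$ of degree $0$.}

Indeed, $I$ contains a regular sequence of length $3$, so $\Ext^i_R(A,R)=0$
for $i<3$ by Rees' theorem \cite[Theorem 1.2.5]{BH}. Hence
$\Ext^1_R(I,R)\cong\Ext^2_R(A,R)=0$. As $F/M\cong I$, the graded restriction
map $\Hom_R(F,R)\to\Hom_R(M,R)$ is surjective.

\item[2)] {\em Let $S=k[x,y]$ and let $0\to K\to G_1\to G_0\to D\to0$ be an
exact sequence of finitely generated graded $S$-modules, with $G_0,G_1$ free
and $D$ of finite length. Then $K$ is free. If $K$ is generated in degrees at
most $b$, then $D_i=0$ for $i\ge b-1$.}

Freeness follows from Hilbert's syzygy theorem. This resolution of $D$ shows
that $\Tor_2^S(D,k)$ is a graded subspace of $K\otimes_Sk$, while the Koszul
resolution of $k$ gives $\Tor_2^S(D,k)\cong(0:_D(x,y))(-2)$. So the socle
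$0:_D(x,y)$ vanishes in degrees greater than $b-2$. If $D\ne0$, this socle
contains the last nonzero component of $D$.
\end{itemize}
\end{rem}

\section{Main result}

We first describe the syzygies of degree less than $q$.

\begin{lem}\label{low}
Let $0\ne s\in M_p$. Then $M_i=R_{i-p}\,s$ for every $i<q$.
\end{lem}
\begin{proof}
The entries of $s$ have no nonconstant common factor, since dividing by it
would give a syzygy of degree less than $p$. Let $0\ne t\in M_i$, with
$p\le i<q$. By the definition of $q$, the elements $t$ and $x_1^{i-p}s$ are
dependent. So $vt=ws$ for some coprime nonzero $v,w\in R$. Then $v$ divides
every entry of $s$, hence $v$ is a constant and $t\in Rs$.
\end{proof}

The remaining degrees are covered by the next statement, which is proved in
Section 3.

\begin{clm}
There is a linear form $l$ such that the multiplication $l:A_{i-1}\to A_i$ is
surjective for every $i\ge q-1$.
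\end{clm}

\begin{thm}\label{MT}
The Hilbert function $H$ of an Artinian almost complete intersection standard
graded $k$-algebra of codimension $3$ is a Weak Lefschetz sequence. Moreover
$(\Delta H)^+=\varphi^+$, where
$$\varphi(i):=(i+1)^+-\sum_{j=1}^4(i+1-e_j)^++(i+1-p)^+.$$
\end{thm}
\begin{proof}
By (\ref{order}) we have $\varphi(i)=i+1$ for $0\le i<e_1$. For $i\ge e_1$,
the number $\Delta\varphi(i)$ equals $1-\#\{j\mid e_j\le i\}$ if $i<p$, and
$2-\#\{j\mid e_j\le i\}$ if $i\ge p$. Since $p\ge e_2$, this gives
\begin{equation}\label{conc}
\varphi(i)\le\varphi(i-1)\quad\text{for }i\ge e_1.
\end{equation}

The Hilbert function of $R(-e)$ has first difference $(i+1-e)^+$. So
(\ref{syz}) and Lemma \ref{low} give $\Delta H(i)=\varphi(i)$ for
$i\le q-1$. By the claim, $\Delta H(i)\le0$ for $i\ge q-1$. In particular
$\varphi(q-1)\le0$. As $q\ge e_1$, it follows from (\ref{conc}) that
$\varphi(i)\le0$ for all $i\ge q-1$. Therefore $(\Delta H)^+=\varphi^+$.

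Thus the sequence $h:=(\Delta H)^+$ begins with $1,2,\ldots,e_1$, never
increases afterwards, and is eventually zero. Once it vanishes it stays zero,
so $H$ is unimodal. The same description shows that the set of monomials
$$\{x^jy^{i-j}\mid i\ge0,\ 0\le j<h(i)\}$$
is closed under taking divisors. It is then a basis of a quotient of $k[x,y]$
by a monomial ideal, and this quotient has Hilbert function $h$. So $h$ is an
$O$-sequence.
\end{proof}

\section{Proof of the claim}

Fix independent syzygies $s_1,s_2\in M_q$. Modulo a linear form, the kernel
of the row $f=(f_1,\ldots,f_4)$ is free of rank $3$, so two syzygies are too
few to bound the degrees of its generators. We therefore add a second row,
which also kills $s_1$ and $s_2$ and lowers the rank of the kernel to $2$.

\begin{lem}\label{row}
There are an integer $r$ and a homomorphism $g:F\to R(r)$ of degree $0$ such
that $g(s_1)=g(s_2)=0$ and $g(M)=J(r)$, where $J\subseteq R$ is a nonzero
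homogeneous ideal whose elements have no nonconstant common factor (possibly
$J=R$).
\end{lem}
\begin{proof}
Since $M$ has rank $3$, there is $s_3\in M$ such that the $4\times3$ matrix
with columns $s_1,s_2,s_3$ has a nonzero $3\times3$ minor. Sending $t\in M$ to
the corresponding minor of $(s_1,s_2,t)$ defines a nonzero homogeneous
homomorphism $M\to R$ which kills $s_1$ and $s_2$. Divide it by the greatest
common divisor of its values on $M$. The result is a homomorphism $M\to R(r)$
of degree $0$, for some $r$, which kills $s_1,s_2$ and has an image of the
required kind. It extends to $F$ by Remark \ref{std}, item 1.
\end{proof}

The following proposition is equivalent to the claim.

\begin{prp}\label{surj}
There is a linear form $l$ such that $(A/lA)_i=0$ for every $i\ge q-1$.
\end{prp}
\begin{proof}
Take $g$ and $J$ as in Lemma \ref{row}, and let $C$ be the cokernel of
$$\Phi:=(f,g):F\to R\oplus R(r).$$
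The first projection maps $\Phi(F)$ onto $I$, and
$\Phi(F)\cap(0\oplus R(r))=\Phi(M)=0\oplus J(r)$. So there is an exact
sequence
\begin{equation}\label{ext}
0\to(R/J)(r)\to C\to A\to0.
\end{equation}

The ideal $J$ lies in no prime of height at most $1$, hence in only finitely
many primes of height $2$. Choose a nonzero linear form $l$ which lies in none
of them and does not divide a fixed nonzero $2\times2$ minor of $(s_1,s_2)$.
This is possible because $k$ is infinite and we exclude finitely many proper
subspaces of $R_1$. Put $S:=R/(l)\cong k[x,y]$. Then $R/(J+(l))$ has finite
length, and the images $\bar s_1,\bar s_2\in F/lF$ are independent over $S$.

Tensoring (\ref{ext}) with $S$ gives the exact sequence
$$\big(R/(J+(l))\big)(r)\to C/lC\to A/lA\to0.$$
So $C/lC$ has finite length and maps onto $A/lA$. Let $K$ be the kernel of
$\Phi\otimes_RS$, so that
$$0\to K\to F/lF\to S\oplus S(r)\to C/lC\to0$$
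is exact. By Remark \ref{std}, item 2, the module $K$ is free, and its rank is
$4-2=2$. Write $K\cong S(-a)\oplus S(-b)$ with $a\le b$. The independent
elements $\bar s_1,\bar s_2\in K_q$ cannot both lie in the summand $S(-a)$,
so $b\le q$. By the same item, $(C/lC)_i=0$ for $i\ge q-1$. Hence
$(A/lA)_i=0$ for $i\ge q-1$.
\end{proof}

This completes the proof of Theorem \ref{MT}.

\begin{rem}
The bound $q-1$ cannot be lowered in general. For
$I=(x_1^3,x_2^3,x_3^3,x_1x_2x_3)$ we have $H=(1,3,6,6,3)$ and $p=q=5$. In
characteristic zero, no linear form gives a surjection $A_2\to A_3$, by
\cite[Example 3.1]{BK}.
\end{rem}

\end{document}
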